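# String Gravity and the Shortest Length: The heterotic case

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Target space duality keeps the effective radius of a circle above $\sqrt{\alpha'}$, but this bound fails in the presence of Wilson lines. We find the optimal bound for each of the nine ten-dimensional heterotic strings, on a torus of any dimension with arbitrary metric, antisymmetric tensor and Wilson lines. The minimal radius is $\sqrt{2\alpha'}/3$ for the two supersymmetric theories, $\sqrt{\alpha'/8}$ for the six non-supersymmetric theories of rank 16, and $\sqrt{\alpha'}/2$ for the $E_8$ theory. In the first two cases the extremal circle is unique and has gauge symmetry $SU(12)\times E_6$. An isotropically collapsing torus with generic constant background fields comes arbitrarily close to the minimal length infinitely often.

## 1. Introduction

A string can wind around a compact direction, so its spectrum assigns more than one size to space. On a circle the radii $R$ and $\alpha'/R$ give the same theory [1], and the larger one is seen at low energy. Kiritsis and Kounnas [2] drew from this the bound $R_{\rm eff}\geq\sqrt{\alpha'}$. They argued that a toroidal universe, followed back in time, contracts to the string size and then grows again (see also [3]). Their torus is rectangular and carries no antisymmetric tensor or gauge field.

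Does a shortest length survive when all the moduli are turned on, and what is its value?

To make the question precise, we set $\alpha'=1$ and work at string tree level on $T^d$. Let $\Gamma$ be the lattice of momenta $p=(p_L,p_R)$ whose exponentials $e^{ip\cdot X}$ can multiply the graviton vertex operator. It carries two quadratic forms,
$$p^2=p_L^2-p_R^2,\qquad |p|^2=p_L^2+p_R^2 . \tag{1.1}$$
The first is fixed, even and integral. The second depends on the *background*, which is the choice of the left and right subspaces [4].

We have $\Gamma=\Gamma^{d,d}\oplus\Lambda$, where $\Gamma^{d,d}$ is even and unimodular. The nine heterotic strings [5] fall into three classes, and for $d\geq1$ the lattice $\Gamma$ depends only on the class [6,7].

| Theory | $\Lambda$ | $\ell_*^2$ |
|---|---|---|
| $E_8\times E_8$ and $Spin(32)/\mathbb Z_2$ | even unimodular, rank 16 | $2/9$ |
| $O(16)\times O(16)$ and the five tachyonic theories of rank 16 | even part of an odd unimodular lattice of rank 16 | $1/8$ |
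| $E_8$ at level two | $\sqrt2E_8$ | $1/4$ |

A geometric description, or *frame*, is a choice of the states that count as Kaluza–Klein gravitons. It is a primitive sublattice $L\subset\Gamma$ of rank $d$ on which $p^2$ vanishes. The mass formula $|p|^2=G^{ij}n_in_j$ on $L$ defines the metric $G$ on the winding lattice $L^*$. We put
$$V(L)=\sqrt{\det G},\qquad \ell(L)^2=\min_{0\neq w\in L^*}G(w,w), \tag{1.2}$$
so that the shortest closed geodesic has length $2\pi\ell(L)$.

All frames are allowed. Two frames of one background may belong to different ten-dimensional theories, and without supersymmetry they may carry discrete holonomies [6,7,8].

With $\ell_*$ as in the table, we will prove the following for every $d\geq1$.

- Every background has a frame of largest volume, and in it $\ell(L)\geq\ell_*$.
- There are backgrounds in which no frame has $\ell(L)>\ell_*$.
- For $d=1$, in each of the first two classes, there is exactly one such background up to duality. Its non-abelian gauge algebra is that of $SU(12)\times E_6$.

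The general question was raised by Silverstein [9]. By dualizing one circle at a time she obtained a lower bound on the volume, with an unspecified constant when Wilson lines are present. She left open whether all lengths can be raised at once. Mehra [10] recently applied the same move to a frame of largest volume, which gives $\ell(L)\geq1$ when there is no gauge lattice. We use their idea in section 4.

For the supersymmetric circle, Keurentjes ([11], section 4.5) compared the two heterotic radii on the fundamental domain [12]. He placed the smallest radius at the $SO(10)^2\times SU(8)$ point, where $R^2=1/4$ in our units. We make the same comparison and find that the true minimum is lower.

The non-supersymmetric circle and its enhanced symmetry points, including $SU(12)\times E_6$, were described in [7]. We know of no earlier determination of a minimal length without supersymmetry. As statements about lattices, our circle bounds are analogues of Cossec's inequality for the Enriques lattice [13].

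## 2. A First Example: The Supersymmetric String on a Circle

Here the lattice is
$$\Gamma_1=\mathbb Ze\oplus\mathbb Zf\oplus E_8\oplus E_8,\qquad e^2=f^2=0,\quad e\cdot f=-1 .$$
We realize $E_8$ as the vectors of $\mathbb Z^8\cup(\mathbb Z+\frac12)^8$ with even coordinate sum. The unit vectors of $\mathbb R^8$ are $b_1,\dots,b_8$, and a prime refers to the second $E_8$.

The right-moving line is spanned by
$$x=f+A+\tfrac12(s+A^2)\,e,\qquad x^2=-s<0, \tag{2.1}$$
where $A$ is the Wilson line. Put $k(p)=-p\cdot x$. A frame is generated by a primitive null vector $p$, and its radius is
$$R(p)^2=\frac1{|p|^2}=\frac{s}{2k(p)^2}. \tag{2.2}$$
For a lower bound any non-zero null vector will do, since dividing it by an integer increases $R$.

Up to sign, a null vector is either a multiple of $e$ or has the form
$$p=mf+\lambda+\frac{\lambda^2}{2m}e,\qquad k(p)=\frac{ms}{2}+\frac{(mA-\lambda)^2}{2m}, \tag{2.3}$$
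where $m\geq1$, $\lambda\in E_8\oplus E_8$, and $2m$ divides $\lambda^2$.

We first use the automorphisms of $\Gamma_1$ to make $s=2R(e)^2$ as large as possible. This can be done because only finitely many lattice vectors have $|p|$ below a given value. Lattice shifts and Weyl reflections of $A$ preserve $s$, and they bring both halves of $A$ into the fundamental alcove of $E_8$. In the variables $y_1=1-A_1$ and $y_i=A_i$ for $2\leq i\leq8$, the alcove is
$$y_1\geq y_2\geq\dots\geq y_7\geq|y_8|,\qquad q\equiv y_1+\dots+y_7-y_8\leq1 . \tag{2.4}$$
We write
$$\eta=y_1,\quad \theta=y_8,\quad u=\sum_{i=1}^8y_i^2,\quad c=2\eta-u,\qquad U=u+u',\quad C=c+c' .$$
Then $A^2=2-C$. Since $e\leftrightarrow f$ is an automorphism, our choice of $s$ implies $k(f)\geq k(e)=1$. Thus
$$k(f)=1+\tfrac12(s-C),\qquad s\geq C. \tag{2.5}$$
We also need the null vector of the $Spin(32)/\mathbb Z_2$ frame,
$$g=2f+2e+2b_1+2b_1',\qquad k(g)=s+U. \tag{2.6}$$

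The problem is now to bound $u$ in terms of $c$. From (2.4) we have $-q/8\leq\theta\leq q/6$ and $0\leq\eta+\theta\leq q$. Summing $y_i^2\leq\eta y_i$ over $i\leq7$ gives
$$u\leq q\eta+\theta(\eta+\theta). \tag{2.7}$$
Summing $(\eta-y_i)(y_i-|\theta|)\geq0$ instead gives
$$u\leq\begin{cases}(\eta+\theta)q-6\eta\theta+2\theta^2,&\theta\geq0,\\ (\eta+|\theta|)q-8\eta|\theta|,&\theta\leq0.\end{cases} \tag{2.8}$$
The last term of (2.7) is non-positive for $\theta\leq0$, and at most $2\eta\theta\leq q\eta/3$ for $\theta>0$. Hence
$$u\leq\tfrac43q\eta,\qquad u\leq2c . \tag{2.9}$$
Equality $u=2c$ holds only for $y=0$ and $y=(\frac16,\dots,\frac16)$.

Suppose that $u>c$, or equivalently $u>\eta$. Then $\theta>0$ by (2.7), and (2.8) gives
$$u\leq\eta+\theta(1+2\theta-6\eta). \tag{2.10}$$
This forces $\eta<(1+2\theta)/6$. The right side is non-decreasing in $\eta$, so $u\leq(1+2\theta)/6\leq2/9$. Together with (2.9), this shows that everywhere in the alcove
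$$u\leq\max\left(c,\tfrac29\right),\qquad u-c\leq\min\left(c,\tfrac19\right), \tag{2.11}$$
and that $u-c=1/9$ only at $y=(\frac16,\dots,\frac16)$.

Either at most one of the two factors has $u>c$, or both have $u\leq2/9$. Therefore
$$U\leq2C,\qquad U\leq\max\left(C+\tfrac19,\ \tfrac49\right). \tag{2.12}$$

If $s>4/9$, then $R(e)^2>2/9$. Consider then $s\leq4/9$. The function $F(z)=\frac32\sqrt z-z$ increases strictly on $[0,\frac49]$. For $C\leq1/4$ we have $2C\leq F(C)$. For $1/4\leq C\leq4/9$ we have $F(C)\geq\frac12>\frac49$ and
$$F(C)-C-\tfrac19=2\left(\sqrt C-\tfrac1{12}\right)\left(\tfrac23-\sqrt C\right)\geq0 .$$
Thus $U\leq F(C)\leq F(s)$, that is,
$$k(g)\leq\tfrac32\sqrt s\qquad\text{for } s\leq\tfrac49 . \tag{2.13}$$
By (2.2), one of the frames $e$ and $g$ always has $R^2\geq2/9$.

When is the bound saturated? Since $s>0$, equality in (2.13) requires $s=C=4/9$ and $U=5/9$. One factor then has $y=(\frac16,\dots,\frac16)$, and the other has $u'=c'=\eta'=1/3$. In the latter, (2.10) excludes $\theta'>0$ and (2.7) excludes $\theta'<0$. Equality in (2.7) then says that $q'=1$ and that each $y_i'$ is $0$ or $1/3$. The only candidate is the point $x_*$ with
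$$s=\tfrac49,\qquad A=\tfrac16(5,1,1,1,1,1,1,1)\oplus\tfrac13(2,1,1,0,0,0,0,0). \tag{2.14}$$

We must check that no other frame does better there. At this point $s+A^2=2$, the vector $3A$ lies in $E_8\oplus E_8$, and $(3A)^2=14$ is not divisible by 6. In particular $3x\in\Gamma_1$, so $3k(p)$ is an integer.

The alcove lies in the Voronoi cell of the origin [14], and $2A\equiv-A$ modulo the lattice. Hence $(mA-\lambda)^2\geq A^2$ for $m=1,2$. For $m=3$ the choice $\lambda=3A$ is not allowed in (2.3). We obtain
$$k\geq1\quad(m=1),\qquad k\geq\tfrac14(2+3s)\quad(m=2),\qquad k>\tfrac32s\quad(m\geq3). \tag{2.15}$$
For $s=4/9$ every non-zero null vector thus has $|k|>2/3$, and so $|k|\geq1$. The minimal radius is therefore
$$R_{\min}^2=\tfrac29, \tag{2.16}$$
and it is attained only at $x_*$.

The point found in [11] is $y=y'=\frac14(1,1,1,1,0,0,0,0)$. Both points lie on the surface $k(f)=k(g)=1$, but that one has $A^2=3/2$, while (2.14) has $A^2=14/9$.

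To read off the gauge symmetry, define
$$\epsilon_1=e+b_1,\qquad \epsilon_i=-b_i\quad(i\geq2),\qquad \rho=\tfrac12(e-\epsilon_1-\dots-\epsilon_7+\epsilon_8). \tag{2.17}$$
The $\epsilon_i$ are orthonormal, all $\epsilon_i\pm\epsilon_j$ lie in $\Gamma_1$, and $\rho$ is a root of $E_8$. Moreover $k(\epsilon_i)=y_i$ and $k(\rho)=(1-q)/2$. The following roots are orthogonal to $x_*$:
$$\begin{aligned}A_{11}:&\quad\rho,\ \ \epsilon_7-\epsilon_8,\ \dots,\ \epsilon_1-\epsilon_2,\ \ f-e,\ \ \epsilon_1'-\epsilon_2',\ \ \epsilon_2'-\epsilon_3',\\ E_6:&\quad\rho',\ \ \epsilon_7'-\epsilon_8',\ \dots,\ \epsilon_4'-\epsilon_5',\ \ \epsilon_7'+\epsilon_8' .\end{aligned} \tag{2.18}$$
No larger simply laced root system of rank 17 contains them, so the symmetry is $SU(12)\times E_6$.

## 3. Strings without Supersymmetry

We begin with the $E_8$ theory. Its circle lattice is the sublattice of $\Gamma_1$ fixed by the exchange of the two $E_8$ factors, and it contains $e$, $f$ and $g$. The reduction of section 2 works with diagonal shifts and reflections, and leads to (2.4) and (2.5) with $y=y'$. Hence $U\leq2C$ and $U\leq\max(C,4/9)$.

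If $s\geq1/2$, then $R(e)^2\geq1/4$. For $s<1/2$ we use the function $\sqrt{2z}-z$, which increases on $[0,\frac12]$. It is at least $2z$ for $z\leq2/9$, and at least $\max(z,4/9)$ for $2/9\leq z\leq1/2$. Thus $k(g)\leq\sqrt{2s}$, which means $R(g)^2\geq1/4$.

At $y=y'=(\frac16,\dots,\frac16)$ and $s=2/9$ the estimates (2.15) apply again, now with $(3A)^2=16$. They give $|k|>1/3$ for all non-zero null vectors, and so $|k|\geq2/3=\sqrt{2s}$. For the $E_8$ theory, then,
$$R^2_{\min}=\tfrac14 . \tag{3.1}$$

The six theories of rank 16 need more work. Their circle lattice is the even part of the odd unimodular lattice of signature $(17,1)$, which is unique [14].

We can construct it from the point (2.14). The vector $X=3x_*$ has $X^2=-4$ and odd product with $e$. Put $\chi_*(p)=p\cdot X \bmod 2$. Adjoining $X/2$ to $\ker\chi_*$ gives an odd unimodular lattice with even part $\ker\chi_*$. So the circle lattice is $\ker\chi_*$.

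At $x_*$, a non-zero null vector of this lattice has $3|k|$ even and at least 3. Hence $|k|\geq4/3$, and every frame there has $R^2\leq1/8$.

For the lower bound we reduce $x$ as in section 2. This changes $\chi_*$, so we take an arbitrary homomorphism $\chi:\Gamma_1\to\mathbb Z_2$ and call a vector *even* or *odd* according to its value. We must find a non-zero even null vector with
$$|k(p)|\leq2\sqrt s . \tag{3.2}$$
The idea is to use linear relations modulo 2 among light null vectors, which prevent them from all being odd.

Define, for $1\leq i\leq8$,
$$f_i=f+\epsilon_1-\epsilon_i,\qquad f_9=f+\epsilon_1+\epsilon_8,\qquad g_i=g+\rho+\epsilon_i-\epsilon_8,\qquad h_i=g_1'+f_i-e , \tag{3.3}$$
and likewise with the two factors exchanged. These vectors are null, as follows from
$$f\cdot\epsilon_i=-\delta_{i1},\quad g\cdot\epsilon_i=0,\quad g\cdot\rho=-1,\quad g\cdot e=g\cdot f=-2,\quad \rho\cdot(\epsilon_i-\epsilon_8)=-1\ \ (i\leq7).$$
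They all have $k>0$, by (2.3).

Put $S=\sum_i\epsilon_i=e-2\rho+2\epsilon_8$. Using $g=2f-2e+2\epsilon_1+2\epsilon_1'$, direct addition gives, modulo $2\Gamma_1$,
$$e\equiv f_1+\dots+f_7+f_9,\qquad g\equiv f_8+f_9+f_8'+f_9', \tag{3.4}$$
$$g\equiv S+S',\qquad S\equiv g_1+\dots+g_8\equiv h_1+\dots+h_8 . \tag{3.5}$$

For $s>1$ the even vector $2e$ satisfies (3.2) strictly. For $s<1/9$ so does $2g$, since $k(2g)\leq6s$. Two ranges remain.

**The range $4/9\leq s\leq1$.** We may assume that $e$ is odd, since otherwise it satisfies (3.2) strictly. A sum of eight odd vectors is even, so by (3.4) one of $f_1,\dots,f_7,f_9$ is even. Now
$$k(f_i)-k(f)=\eta-y_i\quad(i\leq8),\qquad k(f_9)-k(f)=\eta+\theta .$$
Each factor therefore supplies an even null vector with
$$k-k(f)\leq\eta+\theta\leq c+\tfrac29 . \tag{3.6}$$
The last step uses $\eta-c=(u-c)/2\leq1/18$ and $\theta\leq1/6$.

Suppose that in one factor some $f_i$ with $i\leq7$ is even, or that both $f_8$ and $f_9$ are. That factor supplies an even null vector with
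$$k-k(f)\leq\eta-|\theta|\leq c, \tag{3.7}$$
because (2.7) gives $u\leq\eta+|\theta|$. We average (3.7) with (3.6) for the other factor and use (2.5). One of the two vectors then has
$$k\leq\frac s2+\frac{10}9=2\sqrt s-\tfrac12\left(\sqrt s-\tfrac23\right)\left(\tfrac{10}3-\sqrt s\right)\leq2\sqrt s . \tag{3.8}$$

In the remaining case $f_9,f_9'$ are even and $f_8,f_8'$ are odd, so $g$ is even by (3.4). For $s\leq2/3$, eq. (2.12) gives $k(g)\leq2s+\frac19<2\sqrt s$. For $s\geq2/3$ we average (3.6) over the two factors, and find an even null vector with $k\leq\frac s2+\frac{11}9<2\sqrt s$.

**The range $1/9\leq s\leq4/9$.** By (2.13) we may assume that $g$ is odd. By (3.5), after exchanging the factors if necessary, $S$ is odd. Then some $g_i$ is even and some $h_j$ is even. Set
$$\mu=\eta-\theta+u-c=2u-\eta-\theta,\qquad \nu=\mu+\tfrac12(1-q).$$
Since $k(g)=2s-(s-C)+(u-c)+(u'-c')$ and $\theta\leq y_i\leq\eta$, we have
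$$k(g_i)\leq2s+\nu+(u'-c'),\qquad k(h_j)\leq2s+\mu+\nu' . \tag{3.9}$$

We need two more estimates in the alcove:
$$q\geq\tfrac12:\qquad\nu\leq\max\left(c,\tfrac5{16}\right), \tag{3.10}$$
$$q\leq\tfrac12:\qquad\mu\leq\min\left(c,\tfrac1{16}\right),\qquad u\leq\tfrac c2 . \tag{3.11}$$

To obtain (3.10), insert (2.8) into $\nu$. This gives
$$\nu\leq\tfrac12(1-q)+(2q-1)\eta+|\theta|T .$$
Here $T=2q+1-16\eta$ for $\theta\leq0$, and $T=2q-1-12\eta+4\theta\leq2q-1-8\eta$ for $\theta>0$.

If $T\leq0$, then $\nu$ is at most a convex combination of $1/4$ and $\eta$, with weights $2-2q$ and $2q-1$. This suffices, since $\eta=(u+c)/2\leq\max(c,2/9)$.

If $T>0$, then $T\leq2q+1-16\eta$ for either sign of $\theta$, because $\theta>0$ now requires $\eta<1/8$. Using $|\theta|\leq\eta$ we find
$$\nu\leq\tfrac12(1-q)+4q\eta-16\eta^2\leq\tfrac14+\tfrac14(1-q)^2\leq\tfrac5{16}.$$

To obtain (3.11), note that (2.9) gives $u\leq2\eta/3$, so $u\leq c/2$ and $\eta\leq c$. For $\theta\geq0$, eq. (2.7) gives $\mu\leq(2q-1)\eta+\theta(2\eta+2\theta-1)\leq0$. For $\theta<0$ it gives $u\leq\eta/2$, so $\mu\leq|\theta|\leq\min(\eta,q/8)$.

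We now return to (3.9). If $q\geq1/2$ we use the even $g_i$, with (3.10) and (2.11). If $q<1/2\leq q'$ we use the even $h_j$, with (3.10) and (3.11). In both cases
$$k\leq2s+\max\left(C,\ \tfrac5{16}+\tfrac19\right)\leq2s+\tfrac49\leq2\sqrt s . \tag{3.12}$$
If $q$ and $q'$ are both below $1/2$, then $U\leq C/2$ and $k(2g)\leq3s\leq2\sqrt s$.

This proves (3.2). For the six theories of rank 16 we conclude that
$$R_{\min}^2=\tfrac18 . \tag{3.13}$$

The extremal background is again unique. Every case above yields a strict inequality unless $s=4/9$, where both arguments apply. Equality in (3.8) requires one factor to have $y=(\frac16,\dots,\frac16)$ and the other to have $\eta'-|\theta'|=c'$. Since $q=1$, eq. (3.12) applies, and equality there requires $C=4/9$. Then $c'=1/3$ and $u'=c'+2|\theta'|$, so (2.11) gives $u'=1/3$. As in section 2, this is the point $x_*$.

It remains to fix $\chi$. At $x_*$ both $\chi$ and $\chi_*$ must be odd on every null vector with $k=1$. Such vectors include
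$$e,\quad g,\quad f_1,\dots,f_8,\quad g_8,\quad f_2',\ f_3',\quad g_4',\dots,g_8',\quad g+\rho'+\epsilon_6'+\epsilon_7' .$$
Their differences include all the roots (2.18). These roots and $e$ span a lattice with $|\det|=12\cdot3\cdot\frac94=81$, which has index 9 in $\Gamma_1$. The index is odd, so $\chi=\chi_*$.

This background has no tachyon. A tachyon would be a vector $v$ of the odd unimodular lattice with $v^2=1$ and $v_R^2<1$. Since $v_R^2=(v\cdot X/2)^2$ is an integer, $v$ would be orthogonal to $X$. Then $v+X/2$ would be a null vector of $\ker\chi_*$ with $k=2/3$, which we have excluded. So (3.13) remains optimal among tachyon-free circles.

## 4. Implications for Tori of Any Dimension

On a torus, dualizing one circle changes the lengths of the others. Following [9,10], we deal with this by maximizing the volume.

The number $1/V(L)$ is the covolume of $L$ in the norm $|\cdot|$. It is the length of a non-zero vector of the lattice $\wedge^d\Gamma$, so a frame $L$ of largest volume exists.

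Let $w\in L^*$ be primitive, and let $K\subset L$ be its kernel. If $J$ denotes the reflection $p_R\to-p_R$, then $K^\perp_{\mathbb R}$ is the sum of $K_{\mathbb R}$ and the $J$-invariant space $(K+JK)^\perp$. This sum is orthogonal for both forms (1.1). Hence $K^\perp/K$ inherits a background with one right-moving direction, in which the norm of a class is its distance from $K_{\mathbb R}$.

A primitive null vector $p\in K^\perp/K$ lifts to a frame containing $K$, of covolume $|p|\,{\rm covol}(K)$. The frame $L$ itself arises from a vector $p_0$ with $|p_0|^2=1/G(w,w)$. Since $L$ has the least covolume,
$$G(w,w)\geq\frac1{|p|^2}\qquad\text{for every non-zero null } p\in K^\perp/K . \tag{4.1}$$

To apply sections 2 and 3, we need $K^\perp/K$ to contain the circle lattice $\Gamma^{1,1}\oplus\Lambda$ with finite index. This follows from three standard facts.

- The group $H=(K_{\mathbb Q}\cap\Gamma^*)/K$ is an isotropic subgroup of $\Gamma^*/\Gamma=\Lambda^*/\Lambda$, and $K^\perp/K$ has discriminant form $H^\perp/H$ [15].
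- The even overlattice of $\Gamma^{1,1}\oplus\Lambda$ defined by $H$ also has discriminant form $H^\perp/H$ ([16], Proposition 1.4.1).
- An indefinite even lattice is determined by its signature and discriminant form, provided its rank exceeds the least number of generators of its discriminant group by at least two ([16], Corollary 1.13.3).

In our three classes the ranks are 18, 18 and 10, and the numbers of generators are at most 0, 2 and 8. So $K^\perp/K$ is isomorphic to that overlattice. By the circle bounds it contains a non-zero null vector with $1/|p|^2\geq\ell_*^2$. Since $w$ was arbitrary, (4.1) gives
$$\ell(L)\geq\ell_* . \tag{4.2}$$

Could the extra dualities of a torus improve the constant? They cannot. Take the product of an extremal circle with $d-1$ circles of radius $R_0\geq1/\ell_*$. The unit momenta $n_i$ of the large circles have $|n_i|=1/R_0\leq\ell_*$. Let $L$ be any frame of this background.

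If some $n_i$ is not orthogonal to $L$, then $p\mapsto n_i\cdot p$ is a non-zero winding vector of length at most $|n_i|\leq\ell_*$.

Otherwise every $n_i$ lies in $L$, because $n_i$ is null, $L$ is primitive and $L^\perp/L$ is positive definite. The quotient of $L$ by the span of the $n_i$ is then generated by a null vector $p$ of the extremal circle. The primitive winding vector that vanishes on the $n_i$ has length $1/|p|\leq\ell_*$.

In both cases $\ell(L)\leq\ell_*$. This completes the proof of the statements in the introduction.

An explicit bound on the volume follows from (4.2). In terms of Hermite's constant $\gamma_d$,
$$V(L)\geq\left(\ell_*^2/\gamma_d\right)^{d/2}. \tag{4.3}$$
For a supersymmetric three-torus, $\gamma_3^3=2$ gives $V\geq2/27$. We do not claim that (4.3) is optimal for $d>1$.

## 5. On Cosmological Bounces

Define the effective size of a background by $\ell_{\rm eff}=\sup_L\ell(L)$. It is finite, because the volume is bounded over frames. It is continuous on moduli space: if two norms $|\cdot|$ agree up to a factor close to one, so do all lengths in all frames. By section 4 its minimum is $\ell_*$, and it is unbounded above.

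Consider the isotropic solution [17], used for $d=3$ in [2],
$$ds^2=-dt^2+t^{2/\sqrt d}\,G^0_{ij}\,d\sigma^id\sigma^j,\qquad\Phi=\Phi_0+\tfrac12(\sqrt d-1)\log t . \tag{5.1}$$
Constant commuting Wilson lines $A$ and a constant antisymmetric tensor $B$ have no field strength, so we may add them without changing the solution. For $A=B=0$ the dual torus grows without bound as $t\to0$. This is the single bounce of [2].

Is that behavior typical? Horne and Moore [18] pointed out that geodesic motion on such moduli spaces is chaotic, and the zero-radius limit of the heterotic circle was studied in [11]. Combining the standard ergodic argument with (4.2) gives a precise answer.

Let $\mathcal G$ be the identity component of the orthogonal group of $\Gamma\otimes\mathbb R$, and let $\mathcal D$ be the subgroup preserving $\Gamma$. The background (5.1) is represented by $n\,m\,a_\tau\in\mathcal G$, where $\tau=-\log t/\sqrt d$. Here $a_\tau$ rescales the torus. The element $m$ encodes $G^0$ and lies in the centralizer $Z$ of the flow $a_\tau$. The element $n$ lies in the unipotent group $N$ parametrized by $(A,B)$. For $v$ in the opposite unipotent group $N^-$ we have $a_{-\tau}va_\tau\to1$ as $\tau\to\infty$.

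The group $\mathcal G$ is simple and $\mathcal D\backslash\mathcal G$ has finite volume, so the flow $a_\tau$ is ergodic [19]. Almost every orbit therefore enters every non-empty open set at arbitrarily large $\tau$.

On the open set $NZN^-$, Haar measure is equivalent to the product measure. For almost every $n$ there are thus $z\in Z$ and $v\in N^-$ such that the orbit of $nzv$ has this property. Since
$$nzv\,a_\tau=n\,a_\tau\,z\,(a_{-\tau}va_\tau),\qquad nm\,a_\tau=n\,a_\tau\,m ,$$
the orbit of $n$ has it too, and so does the orbit of $nm$ for every $m$. Hence for almost every $(A,B)$ and every $G^0$,
$$\liminf_{t\to0}\ell_{\rm eff}(t)=\ell_*,\qquad\limsup_{t\to0}\ell_{\rm eff}(t)=\infty . \tag{5.2}$$

The generic torus thus never settles into a dual expansion. It bounces infinitely often, and its deepest bounces approach the minimal length.

The solution (5.1) is reliable only for $t\gg1$. Rescaling $G^0$ merely shifts $\tau$, so for small $G^0$ any prescribed number of bounces takes place at weak curvature. They also take place at weak coupling if $\Phi_0$ is sufficiently negative. Eq. (5.2) concerns the classical trajectory. It ignores particle production and, without supersymmetry, tachyons and the one-loop potential.

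## 6. Conclusions

Every ten-dimensional heterotic string has a shortest length on a torus, and its value does not depend on the number of compact dimensions. Wilson lines lower it from $\sqrt{\alpha'}$ to $\sqrt{2\alpha'}/3$, $\sqrt{\alpha'/8}$ or $\sqrt{\alpha'}/2$, according to the class. For the eight theories of rank 16 the smallest circle has gauge symmetry $SU(12)\times E_6$, with or without supersymmetry.

Two questions remain open. We have not found the optimal volume for $d>1$. Also, a bound on lengths does not bound their rate of change, so the fate of (5.1) at $t\lesssim1$ still depends on the $\alpha'$ corrections.
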